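\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Minimal submanifolds through a point in a spherical cap]{Sharp area bounds for minimal submanifolds through a prescribed point in a spherical cap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider a geodesic ball of arbitrary radius in the sphere $S^n$, and a point $y$ in this ball. We prove that a totally geodesic disk has the least area among all $k$-dimensional minimal submanifolds of the ball which contain $y$ and have their boundary on the boundary of the ball, provided that $n-k \leq 4$. This extends the estimate of Brendle and Hung to the sphere, and answers a question of Naff and Zhu in codimension at most four. In higher codimension, we obtain the same bound when $k \geq 3$, the ball is smaller than a hemisphere, and $y$ is close enough to its boundary.
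\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the least possible area of a minimal submanifold of a ball which is required to contain a given point. By a minimal submanifold we mean a compact manifold of dimension $k \geq 2$, possibly with boundary, together with a smooth minimal immersion. Area is counted with multiplicity. In Euclidean space, the problem goes back to Alexander, Hoffman, and Osserman \cite{Alexander-Hoffman-Osserman}, \cite{Alexander-Osserman}, and it was solved by Brendle and Hung:

\begin{theorem}[Brendle and Hung \cite{Brendle-Hung}]
\label{euclidean}
If a $k$-dimensional minimal submanifold $\Sigma$ of the Euclidean unit ball $B^n$ contains the point $y$ and has its boundary in $\partial B^n$, then $|\Sigma| \geq |B^k| \, (1-|y|^2)^{\frac{k}{2}}$.
\end{theorem}

Naff and Zhu \cite{Naff-Zhu} proved the analogue of Theorem \ref{euclidean} in hyperbolic space, and raised the question whether it holds in the sphere. To formulate this question, let $B_R \subset S^n$ be the open geodesic ball with center $o$ and radius $R \in (0,\pi)$, and let $y \in B_R$. The smallest intersection of $B_R$ with a great $k$-sphere through $y$ is a disk of radius
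\begin{equation}
\label{radius}
\rho = \begin{cases} \arccos \big ( \frac{\cos R}{\cos d(o,y)} \big ) & \text{if $R < \frac{\pi}{2}$,} \\ R & \text{if $R \geq \frac{\pi}{2}$.} \end{cases}
\end{equation}
This disk is centered at $y$ if $R < \frac{\pi}{2}$, and at $o$ if $R > \frac{\pi}{2}$. Its area is
\[V(\rho) = |S^{k-1}| \int_0^\rho \sin^{k-1} r \, dr.\]
For $R < \frac{\pi}{2}$, Naff and Zhu established the expected lower bound $V(\rho)$ for geodesics, and for $k$-dimensional minimal submanifolds under the condition $\cos(R+d(o,y)) \geq \sqrt{2/k}$. This condition excludes balls which are close to a hemisphere, and it never holds for two-dimensional surfaces.

Our main result removes all restrictions on $k$, $R$, and $y$ in codimension at most four:

\begin{theorem}
\label{main.theorem}
Suppose that $k < n \leq k+4$ and $0 < R < \pi$. Let $\Sigma$ be a $k$-dimensional minimal submanifold in $\bar{B}_R \subset S^n$ with $\partial \Sigma \subset \partial B_R$, and suppose that $\Sigma$ contains the point $y \in B_R$. Then $|\Sigma| \geq V(\rho)$, where $\rho$ is given by (\ref{radius}). Equality holds if and only if $\Sigma$ is a totally geodesic disk of radius $\rho$.
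\end{theorem}

\begin{corollary}
\label{nodal}
Let $\Sigma$ be a closed $k$-dimensional minimal submanifold in $S^n$, where $k < n \leq k+4$. Then each nodal domain on $\Sigma$ of a linear function on $\mathbb{R}^{n+1}$ has area at least $\frac{1}{2} \, |S^k|$.
\end{corollary}

The constant $\frac{1}{2}$ is optimal. Ge and Li \cite[Theorem 1.7]{Ge-Li} recently proved a bound of this kind in arbitrary codimension, with $4(k+1)^k (k+3)^{-k-2}$ in place of $\frac{1}{2}$.

We do not know whether the restriction on the codimension in Theorem \ref{main.theorem} can be dropped. The following partial result holds in every codimension. Unlike the condition of Naff and Zhu, its hypothesis is satisfied near the boundary of every ball of radius less than $\frac{\pi}{2}$.

\begin{theorem}
\label{any.codimension}
The conclusion of Theorem \ref{main.theorem} holds for all $n > k \geq 3$ if $R < \frac{\pi}{2}$ and $\tan^2 \rho \leq 1-\frac{2}{k}$.
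\end{theorem}

The main step in the proof of Theorem \ref{main.theorem} is a sharp inequality of Saint-Venant type. Let
\[T(\rho) = |S^{k-1}| \int_0^\rho (\cos r - \cos \rho) \, \sin^{k-1} r \, dr.\]

\begin{theorem}
\label{functional.inequality}
Let $\Sigma$ be a $k$-dimensional minimal submanifold in $S^n$, where $n \leq k+4$ and $|\Sigma| < |S^k|$. Let $u \in H_0^1(\Sigma)$ be a nonnegative function such that $|\{u>0\}| = V(\rho)$ for some $\rho \in (0,\pi)$. Then
\[\int_\Sigma (|\nabla u|^2 - k u^2) \geq \frac{k \cos \rho}{T(\rho)} \, \bigg ( \int_\Sigma u \bigg )^2.\]
If equality holds, then $u$ is continuous and $\{u>0\}$ is totally geodesic.
\end{theorem}

For instance, if $n \leq k+4$ and $|\Sigma| \leq \frac{1}{2} \, |S^k|$, then the first Dirichlet eigenvalue of $\Sigma$ is at least $k$. Theorem \ref{functional.inequality} would follow by symmetrization if minimal submanifolds of $S^n$ were known to satisfy the isoperimetric inequality of $S^k$. As far as we know, this is open even for hypersurfaces.

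To prove Theorem \ref{functional.inequality}, we pass to the solution of a free boundary problem of the type studied by Alt and Caffarelli \cite{Alt-Caffarelli}. We then apply the Alexandrov--Bakelman--Pucci method, in the spirit of Cabr\'e \cite{Cabre} and of Brendle's proof of the isoperimetric inequality for minimal submanifolds of Euclidean space \cite{Brendle}. The key point is the choice of the test functions (\ref{test.functions}): the free boundary condition keeps their contact points away from the free boundary, and the resulting Jacobian bound is an affine function of the solution. Brendle's inequality is sharp in codimension at most two, and Han and Xu \cite{Han-Xu} have extended the sharp Euclidean inequality to codimension four. In our argument, the passage from two to four rests on Lemma \ref{convex}, for which we claim no novelty. Theorem \ref{main.theorem} follows by combining Theorem \ref{functional.inequality} with an integral estimate in the opposite direction. That estimate and Theorem \ref{any.codimension} come from vector fields modeled on those of \cite{Brendle-Hung} and \cite{Naff-Zhu}.

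\section{Proof of Theorem \ref{functional.inequality}}

We may assume that $n=k+4$. We use the letter $x$ both for a point of $\Sigma$ and for its position in $S^n \subset \mathbb{R}^{k+5}$. The operators $\nabla$ and $\Delta$ are those of the induced metric $g$. We write $T_x^\perp \Sigma$ for the four-dimensional normal space of $\Sigma$ in $S^n$, and $\mathrm{II}$ for the second fundamental form.

The functions $V$ and $T$ satisfy
\begin{equation}
\label{V.and.T}
T' = V \sin \rho, \qquad T + V \cos \rho = \frac{1}{k} \, |S^{k-1}| \sin^k \rho = \frac{1}{k} \, V' \sin \rho.
\end{equation}
Define a function $M$ on $(0,|S^k|)$ by $M(V(\rho)) = k \cos \rho / T(\rho)$. Using (\ref{V.and.T}) and the bound $T \leq (1-\cos \rho) \, V$, we find
\[M'(V(\rho)) = -\frac{\sin^2 \rho}{T(\rho)^2}, \qquad \Big ( \frac{T}{\sin \rho} \Big )' = V - \frac{T \cos \rho}{\sin^2 \rho} > 0.\]
Hence $M$ is strictly decreasing and convex. For $0 \leq \varepsilon < |S^k|-|\Sigma|$ and nonnegative $u \in H_0^1(\Sigma) \setminus \{0\}$, we put
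\[E(u) = \int_\Sigma (|\nabla u|^2 - ku^2), \qquad F_\varepsilon(u) = \frac{E(u)}{(\int_\Sigma u)^2} - M(|\{u>0\}|+\varepsilon).\]
Our goal is to show that $F_0 \geq 0$.

If $\varepsilon>0$, then $F_\varepsilon$ attains its infimum. Indeed, the second term in $F_\varepsilon$ is bounded, and $k \int u^2 \leq \frac{1}{2} \int |\nabla u|^2 + C \, (\int u)^2$ by interpolation. Thus a minimizing sequence with $\int u = 1$ is bounded in $H_0^1$. A subsequence converges weakly in $H_0^1$, strongly in $L^2$, and almost everywhere, and both terms in $F_\varepsilon$ are lower semicontinuous under this convergence.

In what follows, we assume that $\varepsilon \geq 0$ and that $v$ is a minimizer of $F_\varepsilon$ with $F_\varepsilon(v) \leq 0$. We write $\Omega = \{v>0\}$. We will show that $\varepsilon=0$ and that $\Omega$ is totally geodesic.

\begin{lemma}
\label{normalization}
After multiplying $v$ by a positive constant, we can find $\rho \in (0,\pi)$ with the following properties, where $s = \sin \rho$, $t = \cos \rho$, and $I = \int_\Sigma v$. First, $|\Omega|+\varepsilon \leq V(\rho)$ and $I \leq T(\rho)$. Second, if $u \in H_0^1(\Sigma)$ is nonnegative and $\delta = \int_\Sigma (v-u)$, then
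\begin{equation}
\label{minimality}
E(v)-E(u) + s^2 \, \Big ( 1-\frac{\delta}{I} \Big )^2 \, \big ( |\Omega|-|\{u>0\}| \big ) \leq kt\delta \, \Big ( 2-\frac{\delta}{I} \Big ).
\end{equation}
\end{lemma}

\textbf{Proof.}
Define $\rho_1$ by $V(\rho_1) = |\Omega|+\varepsilon$. The numbers $q = E(v)/I^2$ and $\Lambda = \sin \rho_1/T(\rho_1)$ are unchanged when $v$ is rescaled. Define $\rho$ by $\cot \rho = q/(k\Lambda)$, and rescale $v$ so that $I = s/\Lambda$. Then $qI = kt$. The assumption $F_\varepsilon(v) \leq 0$ says that $\cot \rho \leq \cot \rho_1$, so $\rho \geq \rho_1$. Since $V$ and $T/\sin$ are increasing, the first property follows.

The minimality of $v$ and the convexity of $M$ give
\[E(u) \geq \big ( q + \Lambda^2 \, (|\Omega|-|\{u>0\}|) \big ) \, (I-\delta)^2.\]
Subtracting this from $E(v) = qI^2$ yields (\ref{minimality}). \\

For the rest of this section, $\rho$, $s$, and $t$ are as in Lemma \ref{normalization}.

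\begin{lemma}
\label{regularity}
The function $v$ is continuous on $\Sigma$ and vanishes on $\partial \Sigma$. In $\Omega$, it is smooth and satisfies $\Delta v = -k(v+t)$.
\end{lemma}

\textbf{Proof.}
We follow \cite{Alt-Caffarelli}. Let $\zeta \geq 0$ be smooth with compact support in the interior of $\Sigma$, and let $u = (v-\tau\zeta)_+$ with $\tau>0$. Then $|\nabla u| \leq |\nabla(v-\tau\zeta)|$, $v^2-u^2 \leq 2\tau v\zeta$, and $0 \leq \delta \leq \tau \int \zeta$. Dividing (\ref{minimality}) by $\tau$ and letting $\tau \to 0$, we see that $-\Delta v \leq k(v+1)$ weakly. By Moser iteration, $v$ is bounded. Comparison with the solution of $-\Delta w + w = C$, $w|_{\partial \Sigma}=0$, shows that $v$ tends to $0$ at $\partial \Sigma$.

Next, let $u$ be obtained from $v$ by harmonic replacement in a small geodesic ball $U_r$ of radius $r$ in the interior of $\Sigma$. Since $0 \leq u \leq \sup v$, (\ref{minimality}) gives $\int_{U_r} |\nabla(v-u)|^2 \leq Cr^k$. By the interior gradient estimate for harmonic functions, concentric balls with $r' \leq r$ satisfy
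\[\int_{U_{r'}} |\nabla v|^2 \leq C \, \Big ( \frac{r'}{r} \Big )^k \int_{U_r} |\nabla v|^2 + Cr^k.\]
Iterating, we obtain $\int_{U_r} |\nabla v|^2 \leq Cr^{k-1}$ locally uniformly in the interior. By Morrey's lemma, $v$ is continuous there.

Thus $\Omega$ is open. The equation follows from (\ref{minimality}) with $u = v \pm \tau\zeta$ and $\zeta \in C_c^\infty(\Omega)$. \\

The next lemma is a weak form of the free boundary condition $|\nabla v| \geq s$. It requires no regularity of $\partial \Omega$.

\begin{lemma}
\label{free.boundary}
Let $\varphi$ be a smooth function on $\Sigma$ such that $\varphi \geq v$ on $\bar{\Omega}$ and $|\nabla \varphi| < s$ on $\{\varphi=0\}$. Then $\varphi>0$ on $\bar{\Omega}$.
\end{lemma}

\textbf{Proof.}
Suppose that $Z = \bar{\Omega} \cap \{\varphi=0\}$ is nonempty. Choose $\gamma \in (0,1)$ and $s'<s$ so that $\tilde{\varphi} = (1+\gamma) \, \varphi$ satisfies $|\nabla \tilde{\varphi}| \leq s'$ near $Z$. For $\tau>0$, let
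\[A_\tau = \Omega \cap \{\tilde{\varphi}-v < \tau\}, \qquad D_\tau = \Omega \cap \{\tilde{\varphi} \leq \tau\}.\]
Each set $A_\tau$ is open and nonempty, and $\gamma\varphi < \tau$ on $A_\tau$. Therefore $A_{\gamma\tau/2} \subset D_\tau \subset A_\tau$, and $|\nabla \tilde{\varphi}| \leq s'$ on $A_\tau$ if $\tau$ is small.

Let $u = \min\{v,(\tilde{\varphi}-\tau)_+\}$ and $\psi = v-u \in H_0^1(\Sigma)$. We have $\psi=v$ on $D_\tau$, $\psi = v-\tilde{\varphi}+\tau$ on $A_\tau \setminus D_\tau$, and $\psi=0$ elsewhere. In particular, $0 \leq \psi \leq \tau$ and $\{u>0\} = \Omega \setminus D_\tau$. Integration by parts gives
\begin{align*}
\int_\Sigma (|\nabla v|^2-|\nabla u|^2)
&= \int_\Sigma |\nabla \psi|^2 + 2 \int_{\Sigma \setminus D_\tau} \langle \nabla \tilde{\varphi},\nabla \psi \rangle \\
&\geq \int_\Sigma |\nabla \psi|^2 - 2s' \int_{D_\tau} |\nabla \psi| - 2 \int_\Sigma \psi \, \Delta \tilde{\varphi}.
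\end{align*}
Substituting this into (\ref{minimality}), we obtain
\[\int_\Sigma |\nabla \psi|^2 - 2s' \int_{D_\tau} |\nabla \psi| + (s^2-C\tau) \, |D_\tau| \leq C \int_\Sigma \psi,\]
where $C$ denotes constants independent of $\tau$. Since $s'<s$, it follows that
\begin{equation}
\label{energy}
\int_\Sigma |\nabla \psi|^2 + |D_\tau| \leq C \int_\Sigma \psi
\end{equation}
for all small $\tau$. As a first consequence, $|A_{\gamma\tau/2}| \leq C\tau \, |A_\tau|$. Hence $|A_\tau|$ tends to $0$ faster than any power of $\tau$.

On the other hand, the Sobolev embedding $W^{1,1}(\Sigma) \subset L^{\frac{k}{k-1}}(\Sigma)$ and H\"older's inequality imply
\[\bigg ( \int_\Sigma \psi \bigg )^2 \leq C \, |A_\tau|^{1+\frac{2}{k}} \int_\Sigma (|\nabla \psi|^2+\psi^2).\]
By (\ref{energy}), this gives $\int \psi \leq C \, |A_\tau|^{1+\frac{2}{k}}$. If $0<\sigma<\tau$, then $\psi \geq \tau-\sigma$ on $A_\sigma \setminus D_\tau$, so
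\[|A_\sigma| \leq |D_\tau| + \frac{1}{\tau-\sigma} \int_\Sigma \psi \leq \frac{C_0}{\tau-\sigma} \, |A_\tau|^{1+\frac{2}{k}}\]
for a constant $C_0$. Fix $\tau$ so small that $4C_0 \, |A_\tau|^{\frac{2}{k}} \leq 2^{-\frac{k}{2}} \, \tau$, and put $\tau_j = \frac{1}{2} \, (1+2^{-j}) \, \tau$. By induction, $|A_{\tau_j}| \leq 2^{-\frac{jk}{2}} \, |A_\tau|$ for all $j \geq 0$. Thus $|A_{\tau/2}|=0$, which is a contradiction. \\

We next introduce the test functions. For $a \in \mathbb{R}$ and $\xi \in \mathbb{R}^{k+5}$, let
\begin{equation}
\label{test.functions}
\varphi_{a,\xi}(x) = a - \ell \, \langle \xi,x \rangle, \qquad \text{where } \ell = \sqrt{a^2+s^2}.
\end{equation}
If $|\xi|<1$, then at each zero of $\varphi_{a,\xi}$ we have
\begin{equation}
\label{slope}
|\nabla \varphi_{a,\xi}|^2 \leq \ell^2 \, (|\xi|^2 - \langle \xi,x \rangle^2) = \ell^2 \, |\xi|^2 - a^2 < s^2.
\end{equation}
The functions $\varphi_{a,\xi}$ and $v$ agree to first order at a point $x \in \Omega$ if and only if $\xi$ is of the form
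\[\Phi(x,a,z) = \frac{(a-v(x)) \, x - \nabla v(x)}{\ell} + z\]
with $z \in T_x^\perp \Sigma$. In that case, the Hessian of $\varphi_{a,\xi}-v$ at $x$ is
\[H = (a-v) \, g - \nabla^2 v - \ell \, \langle \mathrm{II},z \rangle.\]
As $\Sigma$ is minimal, Lemma \ref{regularity} gives $\text{\rm tr} \, H = k(a+t)$. We put
\[b(x,a) = \frac{(a-v)^2+|\nabla v|^2}{\ell^2}, \qquad \kappa(x,a) = \frac{(s^2+av) \, (a+t)^k}{\ell^{k+3}},\]
so that $|\Phi|^2 = b+|z|^2$, and we let
\[G = \{(x,a) \in \Omega \times (-t,\infty) : b(x,a)<1\}.\]
The quantity $s^2+av = \ell^2 - a(a-v)$ is positive whenever $|a-v|<\ell$. In particular, $\kappa>0$ on $G$.

For $(x,a) \in G$, define a function $\chi_{x,a}$ on $T_x^\perp \Sigma$ by
\[\chi_{x,a}(z) = \begin{cases} (a+t)^{-k} \det H & \text{if $\varphi_{a,\Phi(x,a,z)} \geq v$ on $\Omega$,} \\ 0 & \text{otherwise.} \end{cases}\]
The first alternative defines a convex set of vectors $z$, on which $H$ is positive semidefinite. The arithmetic-geometric mean inequality gives $0 \leq \chi_{x,a} \leq 1$. Moreover, $H$ is affine in $z$, and $\det^{1/k}$ is concave on positive semidefinite matrices. Hence $\{\chi_{x,a}>\lambda\}$ is convex for each $\lambda>0$.

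To allow for self-intersections, let $N(x) \geq 1$ denote the number of points of $\Omega$ which have the same position in $S^n$ and the same value of $v$ as $x$. This number is finite, since $\Sigma$ is compact and immersed.

\begin{lemma}
\label{area.formula}
Let $\eta$ be a bounded Borel function on $[0,\infty)$ which vanishes on $[1,\infty)$. Then
\[\int_{\mathbb{R}^{k+5}} \eta(|\xi|^2) \, d\xi = \int_G \frac{\kappa}{N} \, \bigg ( \int_{T_x^\perp \Sigma} \eta(b+|z|^2) \, \chi_{x,a}(z) \, dz \bigg ) \, dx \, da.\]
\end{lemma}

\textbf{Proof.}
Let $|\xi|<1$. Since $\partial_a \varphi_{a,\xi} \geq 1-|\xi|$, for each $x \in \bar{\Omega}$ the equation $\varphi_{a,\xi}(x) = v(x)$ has a unique solution $a = a_x(\xi)$. The function $a_x$ is smooth. Its gradient is a positive multiple of $x$, and is locally bounded uniformly in $x$. Hence $a(\xi) = \max_{x \in \bar{\Omega}} a_x(\xi)$ is locally Lipschitz. We call the points where this maximum is attained the contact points of $\xi$.

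By Lemma \ref{free.boundary} and (\ref{slope}), all contact points lie in $\Omega$. If $a(\cdot)$ is differentiable at $\xi$, then its gradient agrees with that of $a_x$ for every contact point $x$. So for almost every $\xi$, all contact points have the same position, and their number is $N(x)$, where $x$ is any one of them.

Let $\mathcal{C}$ be the set of all $(x,a,z)$ such that $|\Phi(x,a,z)|<1$ and $\varphi_{a,\Phi(x,a,z)} \geq v$ on $\Omega$. The preimages of $\xi$ in $\mathcal{C}$ correspond bijectively to the contact points of $\xi$. On $\mathcal{C}$, we have $b<1$ and $H \geq 0$, and consequently $a \geq -t$.

It remains to compute the Jacobian of $\Phi$. We trivialize the normal bundle by a local orthonormal frame and split the target as $T_x \Sigma \oplus \mathbb{R}x \oplus T_x^\perp \Sigma$. With the columns corresponding to $x$, $a$, and $z$, we have
\[D\Phi = \begin{pmatrix} \ell^{-1} H & \ast & 0 \\ 0 & \ell^{-3} \, (s^2+av) & 0 \\ \ast & 0 & \text{\rm id} \end{pmatrix}.\]
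Thus $|\det D\Phi| = \kappa \, \chi_{x,a}(z)$ on $\mathcal{C} \cap \{a>-t\}$. The lemma now follows from the area formula, applied to the function $\eta(|\Phi|^2)/N$ on $\mathcal{C}$. \\

The following lemma is the reason for the restriction on the codimension. For a convex set $K \subset \mathbb{R}^4$, $\sigma \in \mathbb{R}$, and $\tau>0$, we put $m(\sigma) = |\{z \in K : |z|^2<\sigma\}|$ and
\[\Theta_\tau(K,\sigma) = \frac{m(\sigma) - 2m(\sigma-\tau) + m(\sigma-2\tau)}{\pi^2 \tau^2}.\]

\begin{lemma}
\label{convex}
We have $\Theta_\tau(K,\sigma) \leq 1$. If $\sigma>0$ and $\limsup_{\tau \to 0} \Theta_\tau(K,\sigma) = 1$, then $K$ contains the ball $\{|z|^2<\sigma\}$.
\end{lemma}

\textbf{Proof.}
A convex set has the same measure and the same interior as its closure, so we may assume that $K$ is closed and nonempty. Let $p$ be the point of $K$ nearest to the origin. Then $\langle p,z-p \rangle \geq 0$ for all $z \in K$. For a unit vector $\omega$ with $\gamma = \langle p,\omega \rangle \geq 0$, let $L = \sup \{r \geq 0 : p+r\omega \in K\}$ and
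\[r(\sigma) = \sqrt{\gamma^2+(\sigma-|p|^2)_+} - \gamma.\]
In polar coordinates centered at $p$,
\[m(\sigma) = \int_{\{\omega \in S^3 : \langle p,\omega \rangle \geq 0\}} \frac{1}{4} \, \min\{r(\sigma)^4,L^4\} \, d\omega.\]
The function $r(\sigma)^4$ is of class $C^1$, it vanishes for $\sigma \leq |p|^2$, and for $\sigma>|p|^2$ we have
\[\frac{d^2}{d\sigma^2} \, \frac{r^4}{4} = \frac{2r^3+3\gamma r^2}{4(r+\gamma)^3} \leq \frac{1}{2}.\]
Hence $\frac{1}{4} \min\{r(\sigma)^4,L^4\} - \frac{1}{4} \sigma^2$ is concave in $\sigma$, and the second difference of the integrand is at most $\frac{1}{2} \tau^2$. Since $|S^3| = 2\pi^2$, the first statement follows.

If $L<r(\sigma)$, the second difference of the integrand vanishes for small $\tau$. By Fatou's lemma, the upper limit can equal $1$ only if $p=0$ and $L \geq \sqrt{\sigma}$ for almost every $\omega$. This gives the second statement. \\

We now introduce the constants
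\[\alpha = s^2 \int_{-t}^\infty \frac{(a+t)^k}{\ell^{k+3}} \, da, \qquad \beta = \int_{-t}^\infty \frac{a \, (a+t)^k}{\ell^{k+3}} \, da.\]
Clearly $\alpha>0$, and integration by parts gives $\beta = \frac{k}{k+1} \int_{-t}^\infty (a+t)^{k-1} \, \ell^{-k-1} \, da > 0$.

\begin{lemma}
\label{affine.bound}
We have $\int_G \kappa \leq \alpha \, |\Omega| + \beta I$.
\end{lemma}

\textbf{Proof.}
Fix $x \in \Omega$, and note that $\int_{-t}^\infty \kappa \, da = \alpha+\beta v(x)$. If $t \leq 0$, then $\kappa>0$ for all $a>-t$, and the claim follows. Suppose that $t>0$. For $a>-t$, the function $\kappa$ is positive on the set $\{|a-v|<\ell\}$, which contains $\{b<1\}$. It is therefore enough to show that the integral of $\kappa$ over $\{a>-t : |a-v| \geq \ell\}$ is nonnegative.

Write $v = s \cot \gamma$ with $\gamma \in (0,\frac{\pi}{2})$, and substitute $a = s \tan(\theta-\gamma)$ with $|\theta-\gamma|<\frac{\pi}{2}$. Then
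\[\frac{a-v}{\ell} = -\frac{\cos \theta}{\sin \gamma}, \qquad \frac{a+t}{\ell} = \frac{\cos(\theta-\gamma-\rho)}{s}, \qquad \kappa \, da = \Big ( \frac{a+t}{\ell} \Big )^k \, d \Big ( \frac{a-v}{\ell} \Big ).\]
The condition $|a-v| \geq \ell$ becomes $|\theta| \leq \frac{\pi}{2}-\gamma$. Pairing $\theta$ with $-\theta$, we see that the integral in question equals
\[\frac{1}{s^k \sin \gamma} \int_0^{\frac{\pi}{2}-\gamma} \Big ( \big ( \cos(\theta-\gamma-\rho) \big )_+^k - \big ( \cos(\theta+\gamma+\rho) \big )_+^k \Big ) \sin \theta \, d\theta.\]
The two cosines differ by $2 \sin \theta \, \sin(\gamma+\rho)$, which is nonnegative because $\gamma+\rho<\pi$. So the integrand is nonnegative. \\

\begin{lemma}
\label{model}
We have $\alpha V(\rho) + \beta T(\rho) = |B^{k+1}|$.
\end{lemma}

\textbf{Proof.}
Let $D \subset S^k$ be the open disk of radius $\rho$ centered at a point $e$, and let $v_0(x) = \langle x,e \rangle - t$. We repeat the construction above in codimension zero, with $(D,v_0)$ in place of $(\Omega,v)$. The map $\Phi$ becomes
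\[\Phi_0(x,a) = \frac{(a+t) \, x - e}{\ell}, \qquad \text{and} \qquad 1-|\Phi_0|^2 = \frac{2(a+t) \, v_0}{\ell^2}.\]
Since $|\nabla v_0| = s$ on $\partial D$, (\ref{slope}) shows that the contact points of each $\xi$ with $|\xi|<1$ lie in $D$. So $\Phi_0$ maps $D \times (-t,\infty)$ onto the open unit ball in $\mathbb{R}^{k+1}$. If $\xi = \Phi_0(x,a)$, then
\[\varphi_{a,\xi}(x') - v_0(x') = (a+t) \, (1-\langle x,x' \rangle).\]
Hence $a = a(\xi)$, the point $x$ is the only contact point, and $H = (a+t) \, g$. Thus $\Phi_0$ is injective, and its Jacobian is $(s^2+av_0) \, (a+t)^k \, \ell^{-k-3}$. Integrating the Jacobian gives $|B^{k+1}| = \int_D (\alpha+\beta v_0)$, which is the desired identity. \\

We can now finish the proof of Theorem \ref{functional.inequality}. In Lemma \ref{area.formula}, we take $\eta = 1_{[0,1)} - 2 \cdot 1_{[0,1-\tau)} + 1_{[0,1-2\tau)}$. The left hand side is then
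\[\frac{(k+5)(k+3)}{4} \, |B^{k+5}| \, \tau^2 + o(\tau^2) = \pi^2 \, |B^{k+1}| \, \tau^2 + o(\tau^2).\]
On the right hand side, we write $\chi_{x,a} = \int_0^1 1_{\{\chi_{x,a}>\lambda\}} \, d\lambda$. Using Lemmas \ref{convex}, \ref{affine.bound}, \ref{normalization}, and \ref{model} in turn, we obtain
\begin{align*}
|B^{k+1}|
&= \lim_{\tau \to 0} \int_G \frac{\kappa}{N} \int_0^1 \Theta_\tau(\{\chi_{x,a}>\lambda\},1-b) \, d\lambda \, dx \, da \\
&\leq \int_G \kappa \leq \alpha \, |\Omega| + \beta I \\
&\leq \alpha \, (V(\rho)-\varepsilon) + \beta T(\rho) = |B^{k+1}| - \alpha\varepsilon.
\end{align*}
This forces $\varepsilon=0$. Consequently, the minimum of $F_\varepsilon$ is positive whenever $0<\varepsilon<|S^k|-|\Sigma|$. Letting $\varepsilon \to 0$ gives $F_0 \geq 0$, which is the inequality in Theorem \ref{functional.inequality}.

It remains to consider a function $v$ with $F_0(v)=0$. Such a function minimizes $F_0$, so the preceding discussion applies to it with $\varepsilon=0$. In particular, $v$ is continuous, and every step in the last display is an equality. By Fatou's lemma and the second part of Lemma \ref{convex}, for almost every $(x,a) \in G$ we have $\chi_{x,a}(z)=1$ whenever $|z|^2<1-b$. Equality in the arithmetic-geometric mean inequality gives $H = (a+t) \, g$ for all these $z$, and so $\mathrm{II}$ vanishes at $x$. Finally, $\ell^2 \, (1-b) = s^2+2av-v^2-|\nabla v|^2$, so for every $x \in \Omega$ the pair $(x,a)$ lies in $G$ when $a$ is large. Hence $\Omega$ is totally geodesic.

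\section{Proof of Theorem \ref{main.theorem}}
\label{main.section}

From now on, $\rho$ is given by (\ref{radius}), and $t = \cos \rho$. We may assume that $\Sigma$ is connected. Let $h(x) = \langle x,o \rangle$. We put $f = h/h(y)$ if $R<\frac{\pi}{2}$, and $f=h$ if $R \geq \frac{\pi}{2}$. In either case, the function $v = f-t$ is nonnegative, vanishes on $\partial \Sigma$, and is positive at $y$. Since $\Delta x = -kx$, we have $\Delta v = -k(v+t)$.

\begin{lemma}
\label{reverse}
If $R<\frac{\pi}{2}$, then $\int_\Sigma v \geq T(\rho)$.
\end{lemma}

\textbf{Proof.}
Let $c(x) = \langle x,y \rangle$ and $w = tc/f$. The functions $w$ and $c$ have the same sign, and $|w| \leq |c|$. Moreover, $c>-1$ on $\Sigma$, since $h(-y)<0$. The vector field
\[Y = \frac{f^2}{t^2} \, \nabla w = \frac{1}{t} \, (f \, \nabla c - c \, \nabla f)\]
is divergence-free. Suppose that $P$, $Q$, and $\psi$ are functions of $(c,w)$ satisfying
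\begin{equation}
\label{system}
(1-c^2) \, P_c = kcP + \psi, \qquad P_w + \frac{c^2}{w^2} \, Q_c = 0.
\end{equation}
Then, wherever $0<|c|<1$, the vector field $W = P \, \nabla c + Q \, Y$ satisfies
\begin{equation}
\label{divergence}
\text{\rm div}_\Sigma W = \psi - (\psi+kcP) \, \Big ( 1 - \frac{|\nabla c|^2}{1-c^2} \Big ) + \frac{f^2}{t^2} \, Q_w \, |\nabla w|^2.
\end{equation}
We choose
\begin{align*}
P &= \frac{t}{(1-c^2)^{\frac{k}{2}}} \int_w^c \Big ( \frac{\tau}{w}-1 \Big ) \, (1-\tau^2)^{\frac{k-2}{2}} \, d\tau, \\
Q &= \frac{t}{k} \int_w^c \bigg ( \Big ( \frac{1-w^2}{1-\tau^2} \Big )^{\frac{k}{2}} - 1 \bigg ) \, \frac{d\tau}{\tau^2}.
\end{align*}
These functions solve (\ref{system}) with $\psi = t \, (c/w-1) = v$. The substitution $\tau = \sigma w$, where $1 \leq \sigma \leq f/t$, shows that $W$ is smooth on $\{c<1\}$ and vanishes on $\{c=0\}$ and on $\partial \Sigma$. We have $cP \geq 0$, $|\nabla c|^2 \leq 1-c^2$, and
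\[Q_w = -tw \, (1-w^2)^{\frac{k-2}{2}} \int_w^c \frac{d\tau}{\tau^2 \, (1-\tau^2)^{\frac{k}{2}}} \leq 0.\]
Therefore $\text{\rm div}_\Sigma W \leq v$ almost everywhere.

Let $r = \arccos c$. As $r \to 0$, we have $w \to t$,
\[P = \frac{T(\rho)+o(1)}{|S^{k-1}| \, r^k}, \qquad |\nabla c| = r+o(r), \qquad |Q \, Y| = o(r^{1-k}).\]
We apply the divergence theorem on $\{r \geq r_0\}$ and let $r_0 \to 0$. Each sheet of $\Sigma$ through $y$ contributes the flux $T(\rho)$, and the lemma follows. \\

\begin{lemma}
\label{belt}
If $R>\frac{\pi}{2}$, then
\[|\{h<0\}| \geq \frac{V(R)-V(\frac{\pi}{2})}{T(R)+t \, V(R)} \int_\Sigma h.\]
\end{lemma}

\textbf{Proof.}
Let $p(h) = (1-h^2)^{-\frac{k}{2}} \int_0^h (1-\tau^2)^{\frac{k-2}{2}} \, d\tau$ for $h<0$, and let $p(h)=0$ for $h \geq 0$. The vector field $p(h) \, \nabla h$ is Lipschitz. On $\{h<0\}$, its divergence is
\[1 - (1+kh \, p(h)) \, \Big ( 1-\frac{|\nabla h|^2}{1-h^2} \Big ) \leq 1.\]
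Since $h=t$ on $\partial \Sigma$, the divergence theorem gives
\[|\{h<0\}| \geq p(t) \int_\Sigma \Delta h = \frac{k \, (V(R)-V(\frac{\pi}{2}))}{|S^{k-1}| \sin^k R} \int_\Sigma h.\]
In view of (\ref{V.and.T}), this is the stated inequality. \\

To prove Theorem \ref{main.theorem}, suppose that $|\Sigma| \leq V(\rho)$. We must show that $\Sigma$ is a totally geodesic disk of radius $\rho$. Theorem \ref{functional.inequality} and the monotonicity of $M$ give
\begin{equation}
\label{chain}
kt \int_\Sigma v = E(v) \geq M(|\{v>0\}|) \, \bigg ( \int_\Sigma v \bigg )^2 \geq \frac{kt}{T(\rho)} \, \bigg ( \int_\Sigma v \bigg )^2.
\end{equation}
We claim that the two ends of (\ref{chain}) agree. If $R=\frac{\pi}{2}$, both vanish. If $R<\frac{\pi}{2}$, then $t>0$, and the claim follows from Lemma \ref{reverse}.

If $R>\frac{\pi}{2}$, then $t<0$, so (\ref{chain}) implies $\int_\Sigma v \geq T(R)$. Consequently,
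\begin{equation}
\label{flux}
\int_\Sigma h = \int_\Sigma v + t \, |\Sigma| \geq T(R) + t \, V(R) > 0.
\end{equation}
By Lemma \ref{belt}, $|\{h<0\}| \geq V(R)-V(\frac{\pi}{2})$. The function $h_+ \in H_0^1(\Sigma)$ is nonzero and satisfies $E(h_+)=0$, so $|\{h>0\}| \geq V(\frac{\pi}{2})$ by Theorem \ref{functional.inequality}. As $|\Sigma| \leq V(R)$, the first inequality in (\ref{flux}) cannot be strict. Hence $\int_\Sigma v = T(R)$, and the claim holds in this case too.

Equality throughout (\ref{chain}) shows that $|\{v>0\}| = V(\rho) = |\Sigma|$. By Theorem \ref{functional.inequality}, it also shows that $\Sigma$ is totally geodesic. Thus $\Sigma$ lies in a great $k$-sphere $S$ through $y$. Since $\partial \Sigma \subset \partial B_R$, the immersion is a covering map over the connected set $S \cap B_R$, whose area is at least $V(\rho)$. Therefore the covering has one sheet, and $\Sigma$ is a totally geodesic disk of radius $\rho$. Theorem \ref{main.theorem} is proved.

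To deduce Corollary \ref{nodal}, let $U$ be a component of $\{h>0\}$ in a closed minimal submanifold, and let $y \in U$. We apply Theorem \ref{main.theorem} to $U \cap \{h \geq \cos R\}$, where $\cos R \in (0,h(y))$ is a regular value of $h$. As $R \to \frac{\pi}{2}$, we have $\rho \to \frac{\pi}{2}$, and so $|U| \geq V(\frac{\pi}{2}) = \frac{1}{2} \, |S^k|$.

\section{Proof of Theorem \ref{any.codimension}}

Here we use the vector field of Naff and Zhu \cite{Naff-Zhu}, but we move its pole to a point of $\Sigma$ nearest to $o$. As before, we assume that $\Sigma$ is connected, and we let $t = \cos \rho$ and $h(x) = \langle x,o \rangle$. Let $\bar{y}$ be a point where $h$ attains its maximum on $\Sigma$. We put $f = h/h(\bar{y})$ and $c(x) = \langle x,\bar{y} \rangle$, and define $w$ and $Y$ as in the proof of Lemma \ref{reverse}. Then $f \leq 1$ on $\Sigma$, and $f \leq t$ on $\partial \Sigma$. The functions
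\begin{align*}
P &= \frac{1}{(1-c^2)^{\frac{k}{2}}} \int_w^c (1-\tau^2)^{\frac{k-2}{2}} \, d\tau, \\
Q &= w^2 \, (1-w^2)^{\frac{k-2}{2}} \int_w^c \frac{d\tau}{\tau^2 \, (1-\tau^2)^{\frac{k}{2}}}
\end{align*}
solve (\ref{system}) with $\psi=1$. Let $W = P \, \nabla c + Q \, Y$ on $\{f>t\}$, and let $W=0$ elsewhere. The substitution $\tau = \sigma w$ shows that $W$ is locally Lipschitz on $\{c<1\}$ and vanishes on $\{c=0\}$.

\begin{lemma}
\label{sign}
We have $Q_w<0$ at each point where $f>t$ and $0<|c|<1$.
\end{lemma}

\textbf{Proof.}
Differentiating $Q$ and substituting $\tau = \sigma w$, we obtain
\[(1-w^2) \, Q_w = -1 + 2 \int_1^{f/t} \frac{(1-\frac{k}{2} \, w^2) \, (1-w^2)^{\frac{k-2}{2}}}{(1-\sigma^2 w^2)^{\frac{k}{2}}} \, \frac{d\sigma}{\sigma^2}.\]
This is negative if $kw^2 \geq 2$. Suppose that $kw^2<2$. Since $f \leq 1$, we have $\sigma^2 \leq t^{-2} = 1+\tan^2 \rho \leq 2-\frac{2}{k}$. The weighted arithmetic-geometric mean inequality gives
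\[\Big ( 1-\frac{k}{2} \, w^2 \Big )^{\frac{2}{k}} \, (1-w^2)^{1-\frac{2}{k}} \leq 1 - \Big ( 2-\frac{2}{k} \Big ) \, w^2 \leq 1-\sigma^2 w^2.\]
Hence $(1-w^2) \, Q_w \leq -1 + 2 \int_1^{1/t} \sigma^{-2} \, d\sigma = 1-2t < 0$. \\

Since $cP \geq 0$ on $\{f>t\}$, Lemma \ref{sign} and (\ref{divergence}) imply that $\text{\rm div}_\Sigma W \leq 1$ almost everywhere. As in the proof of Lemma \ref{reverse}, each sheet of $\Sigma$ through $\bar{y}$ contributes the flux
\[|S^{k-1}| \int_t^1 (1-\tau^2)^{\frac{k-2}{2}} \, d\tau = V(\rho).\]
Since $W$ vanishes on $\partial \Sigma$, we conclude that $|\Sigma| \geq V(\rho)$.

If equality holds, then (\ref{divergence}) shows that $|\nabla c|^2 = 1-c^2$ near $\bar{y}$. This means that a neighborhood of $\bar{y}$ in $\Sigma$ is a union of great circle arcs issuing from $\bar{y}$. These arcs are tangent to $\Sigma$ at $\bar{y}$, so the neighborhood is totally geodesic. By analyticity, $\Sigma$ is totally geodesic. As in Section \ref{main.section}, it is a disk of radius $\rho$.

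\end{document}
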